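\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OWA}{\ensuremath{\alpha}\textup{-OWA}}
\DeclareMathOperator{\sgn}{sgn}

\title{Single-Peakedness and Arbitrary Weights:\\ A Complexity Dichotomy for OWA-Based Multi-Winner Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peters proved that OWA-based multi-winner rules can be evaluated in polynomial time on single-peaked profiles, provided that their weights are non-increasing. We determine what happens without this hypothesis. Assuming $\mathrm{FPT}\ne\mathrm{W[1]}$, the rule defined by a sequence of non-negative weights can be evaluated in polynomial time on single-peaked profiles if and only if the sequence is non-increasing or eventually constant. Under mild regularity conditions, the remaining rules fall into two classes: non-monotone weights give NP-complete problems, whereas non-decreasing weights admit an exact algorithm running in quasi-polynomial time. For weights that depend on the committee size, we extend Peters' theorem to a class that also contains the median, trimmed means, and the Hurwicz criterion.
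\end{abstract}

\section{Introduction}

A multi-winner voting rule selects a committee of $k$ candidates based on the preferences of a group of voters. Many of the best-known rules are \emph{OWA-based} \cite{SFL}. Under such a rule, each voter sorts the committee members from best to worst and adds up their scores with weights $\alpha_1,\dots,\alpha_k$, and a committee with the largest total wins. The weights $(1,0,0,\dots)$ give the Chamberlin--Courant rule, and the weights $(1,\frac12,\frac13,\dots)$ give Proportional Approval Voting (PAV). Decreasing weights express diminishing returns, but other shapes are natural too. If the committee decides by majority, a voter may care most about its median member. If the selected items complement each other, the weights should increase.

Winner determination for these rules is usually NP-hard \cite{SFL}, which has led to much work on \emph{single-peaked} preferences. On this domain, dynamic programming handles Chamberlin--Courant \cite{BSU} and, for approval ballots, weights that vanish after constantly many entries \cite{EL}. Using total unimodularity, Peters \cite{Pet} obtained a polynomial-time algorithm for all \emph{non-increasing} weights. Subsequent work has enlarged the preference domain: to preferences single-peaked on a circle \cite{PL}, to nearly single-peaked approval profiles \cite{SWX}, and recently to voter interval \cite{MS,ALSV} and linearly consistent profiles \cite{ALSV}. These extensions keep the hypothesis on the weights, and little seems to be known without it. Peters remarks that weights supported on the last few positions are tractable. Alimi et al.\ \cite{AMPR} give a hardness result and an approximation scheme for a multicover problem in which intervals, rather than points, are selected; this corresponds to the voter interval domain.

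In this paper, we classify all weight sequences $\alpha_1,\alpha_2,\ldots\ge0$. Assuming $\mathrm{FPT}\ne\mathrm{W[1]}$, \emph{an optimal committee for single-peaked preferences can be found in polynomial time if and only if the sequence is non-increasing or eventually constant} (Theorem~\ref{thm:main}). The lower bound holds already for approval ballots. For sequences that behave regularly, we also determine the kind of intractability (Corollary~\ref{cor:tri}). If an intractable sequence is not monotone, the problem is NP-complete; for example, this happens when we exchange the first two weights of PAV. If it is non-decreasing, the problem is W[1]-hard, and yet it can be solved exactly in quasi-polynomial time. We also give polynomial-time algorithms for many weight vectors that depend on $k$ (Theorem~\ref{thm:poly}), including all vectors covered by Peters as well as medians and trimmed means.

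Our starting point is to number the committee members from left to right. The objective then becomes a sum of pairwise terms, in which the $i$th and the $(i+d)$th member interact with strength $\alpha_{d+1}-\alpha_d$. The polynomial-time algorithms exploit the resulting signed graph, and the reductions embed hard problems into it. The quasi-polynomial algorithm rests on a separate exchange argument, which shows that a small amount of guessed information suffices to split an election into independent parts.

\section{Preliminaries}

Let $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. A statement in square brackets stands for its truth value, $0$ or $1$.

\smallskip\noindent\textbf{Single-Peaked Preferences}\quad
There are $m$ candidates and $n$ voters. Each voter $i$ reports a weak order, and $T_{i,r}$ denotes the union of her $r$ best indifference classes. The profile is \emph{single-peaked} if the candidates can be arranged on an axis so that every $T_{i,r}$ is an interval. Such an axis can be found in polynomial time \cite{BT,BL}, so we identify the candidates with $[m]$ in this order. In an \emph{approval} profile, each voter has at most two classes.

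\smallskip\noindent\textbf{OWA-Based Rules}\quad
Let $w_1\ge\dots\ge w_m\ge w_{m+1}=0$ be integers. A voter gives score $w_r$ to the candidates in her $r$th class. Given rational weights $\alpha_1,\dots,\alpha_k\ge0$, her utility for a committee $W$ of size $k$ is the sum, over $j\in[k]$, of $\alpha_j$ times her $j$th largest score in $W$. We maximise the total utility $F(W)$. Put
\[ f(x)=\alpha_1+\dots+\alpha_x,\qquad \delta_d=\alpha_{d+1}-\alpha_d=f(d+1)-2f(d)+f(d-1). \]
We call $d\ge1$ an \emph{ascent} if $\delta_d>0$, a \emph{descent} if $\delta_d<0$, and a \emph{jump} in either case. Voter $i$'s $j$th largest score is $\sum_r(w_r-w_{r+1})\,[\,|W\cap T_{i,r}|\ge j\,]$. Hence, as in \cite{Pet},
\begin{equation}\label{eq:F}
F(W)=\sum_{I}\mu_I\,f(|W\cap I|),\qquad\text{where}\quad f(x)=\alpha_1x+\sum_{d\ge1}\delta_d\,(x-d)_+ .
\end{equation}
Here $I$ ranges over intervals, and the $\mu_I$ are non-negative integers with sum $nw_1$. Conversely, every such function arises from an approval profile: take $w=(1,0,\dots,0)$ and let $\mu_I$ voters approve $I$.

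A \emph{weight sequence} is an infinite sequence $\alpha$ of non-negative rationals such that $\alpha_j$ is computable in time polynomial in $j$. The problem \OWA\ asks for an optimal committee under the weights $\alpha_1,\dots,\alpha_k$, given a single-peaked profile, $w$, and $k$. Voters are listed individually. Hardness results refer to deciding whether the optimum reaches a given threshold, and W[1]-hardness refers to the parameter $k$. If $\alpha\ne0$, we write $q$ for the first index with $\alpha_q>0$.

\smallskip\noindent\textbf{Stages}\quad
Our reductions build $F$ from constantly many \emph{stages}, each a non-negative rational combination of terms $f(|W\cap I|)$. A committee \emph{survives} a stage if it maximises that stage among the survivors of the earlier ones. To obtain a single objective, we clear denominators and scale each stage so that any loss in it outweighs all later stages. One stage will be used repeatedly. To \emph{force} a run of at least $q$ consecutive candidates, we add all of its subintervals of length $q$. Since $f(q)>0=f(q-1)$, their sum is maximised exactly when the whole run is elected.

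\section{Medians and Other Tractable Rules}

In this section, the vector $(\alpha_1,\dots,\alpha_k)$ is part of the input. Write $W=\{p_1<\dots<p_k\}$, and say that $p_i$ occupies \emph{seat} $i$. Define
\[ \nu(p,p')=\sum_I\mu_I\,[\min I\le p]\,[p'\le\max I]. \]

\begin{proposition}\label{prop:seats}
We have $F(W)=\alpha_1\sum_i\nu(p_i,p_i)+\sum_{i<j}\delta_{j-i}\,\nu(p_i,p_j)$.
\end{proposition}
\begin{proof}
The members of $W\cap I$ occupy consecutive seats. So $(|W\cap I|-d)_+$ is the number of $i$ such that both $p_i$ and $p_{i+d}$ lie in $I$. Now apply \eqref{eq:F}.
\end{proof}

For example, the median of three has weights $(0,1,0)$, and we get $F(W)=\nu(p_1,p_2)+\nu(p_2,p_3)-\nu(p_1,p_3)$. An interval containing two members is counted once, and one containing all three is counted $1+1-1$ times.

The \emph{jump graph} $G_\alpha$ is a multigraph on the seats $[k]$. It has \emph{even} edges $\{i,i+d\}$ for $d=1$ and for every descent $d$, and \emph{odd} edges $\{i,i+d\}$ for every ascent $d$. Such a graph is \emph{balanced} if its vertices can be 2-coloured so that exactly the odd edges join different colours. For non-increasing weights there are no odd edges, so the next result contains Peters' theorem. Its proof uses the standard binary encoding of submodular labelling problems \cite{SF}.

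\begin{proposition}\label{prop:balanced}
Given $S\subseteq[k]$ such that $G_\alpha-S$ is balanced, an optimal committee can be found in time $m^{|S|}$ times a polynomial.
\end{proposition}
\begin{proof}
Use binary variables $z_{i,c}=[p_i\le c]$ for $0\le c\le m$. They describe a committee exactly when $z_{i,0}=0$, $z_{i,m}=1$, $z_{i,c-1}\le z_{i,c}$, and $z_{i+1,c}\le z_{i,c-1}$. Moreover,
\[ \nu(p_i,p_j)=\sum_I\mu_I\,(1-z_{i,\min I-1})\,z_{j,\max I}. \]
Try all ways of filling the seats in $S$, which makes their variables constant. Substitute $1-z$ for $z$ in all seats of one colour. Consecutive seats outside $S$ have the same colour, so every constraint involving two variables still has the form $z\le z'$. By Proposition~\ref{prop:seats} and balancedness, every product $zz'$ in the objective now has a non-negative coefficient. We may therefore replace it by a new variable $y\in\{0,1\}$ with $y\le z$ and $y\le z'$. Each row of the constraint matrix has at most one $+1$, at most one $-1$, and otherwise zeros. Such a matrix is totally unimodular, so the integer program can be solved in polynomial time \cite{Sch}.
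\end{proof}

\begin{proposition}\label{prop:width}
Given a tree decomposition of $G_\alpha$ of width $\tau$, an optimal committee can be found in time $m^{\tau+1}$ times a polynomial.
\end{proposition}
\begin{proof}
Each term in Proposition~\ref{prop:seats}, and each constraint $p_i<p_{i+1}$, involves a single vertex or a single edge of $G_\alpha$. Thus the usual dynamic program over the assignments to each bag applies \cite{BB}.
\end{proof}

\begin{theorem}\label{thm:poly}
Fix integers $c,r\ge1$. For single-peaked preferences, an optimal committee can be found in polynomial time whenever
\begin{enumerate}
\item[(a)] $\alpha_1\ge\dots\ge\alpha_{k-c}$, or
\item[(b)] $\alpha_1=\dots=\alpha_{\lceil k/2\rceil}\le\alpha_{\lceil k/2\rceil+1}\le\dots\le\alpha_k$, or
\item[(c)] every jump is within distance $c$ of one of $0,k/r,2k/r,\dots,k$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (a), every odd edge meets $S=[c]$. In (b), take $S=\{\lceil k/2\rceil\}$ and colour the other seats according to their side of $S$. In both cases Proposition~\ref{prop:balanced} applies.

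In (c), place seat $i$ at position $i\bmod (k/r)$ in $[0,k/r)$. The ends of each edge are at circular distance at most $c$. Hence the sets of seats with positions in $[0,c]\cup[x,x+c]$, for increasing $x$, form a path decomposition. Each has at most $2r(c+1)$ elements, so Proposition~\ref{prop:width} applies.
\end{proof}

Part (c) covers the median, every fixed rational quantile, means trimmed by a fixed rational fraction, and the Hurwicz weights $(\lambda,0,\dots,0,1-\lambda)$. It also covers every eventually constant sequence, for which the algorithm is essentially the dynamic program of Elkind and Lackner \cite{EL}.

\section{Non-Decreasing Weights}

Now suppose that $\alpha_1\le\dots\le\alpha_k$, not all equal. Let $\delta_{\min}$ be the smallest positive $\delta_d$, and put
\[ U=nw_1(\alpha_k-\alpha_1)/\delta_{\min},\qquad \Lambda=\log_2(2mU). \]
By \eqref{eq:F}, after division by $\delta_{\min}$ the objective has the form
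\begin{equation}\label{eq:hinge}
F(Y)=\ell(Y)+\sum_h\beta_h\,(|Y\cap I_h|-\theta_h)_+ ,
\end{equation}
where $\ell$ is additive, the $I_h$ are intervals, the $\theta_h$ are integers, $\beta_h\ge1$, and $\sum_h\beta_h\le U$. We call the summands \emph{hinges}.

To allow recursion, we solve a more general problem. An \emph{instance} consists of an interval of candidates, an objective \eqref{eq:hinge} on it, and a partition of it into $O(\Lambda^2)$ intervals called \emph{parts}. The number of members to be chosen from each part is prescribed. The values $m$, $U$, and $\Lambda$ stay fixed during the recursion.

Fix an optimal solution $X$ of an instance. Let $x_h=|X\cap I_h|$ and $e_h=|x_h-\theta_h|$. Call $h$ \emph{on} if $x_h>\theta_h$, and \emph{off} otherwise. If we knew the status of a hinge, we could replace it by the corresponding linear function. Our plan is to cut the axis into windows and to learn the status of every hinge that crosses a cut.

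Put $g_h(y)=\beta_h(y-e_h)_+$ if $h$ is off, and $g_h(y)=\beta_h(-y-e_h)_+$ if $h$ is on. Let $\ell'(S)=\ell(S)+\sum_{h\text{ on}}\beta_h|S\cap I_h|$. For $A$ disjoint from $X$ and $B\subseteq X$, we then have
\begin{equation}\label{eq:expand}
F((X\cup A)\setminus B)-F(X)=\ell'(A)-\ell'(B)+\sum_hg_h(|A\cap I_h|-|B\cap I_h|).
\end{equation}
A \emph{window} is an interval $J$ contained in a part. A \emph{move} in $J$ is a pair $A\subseteq J\setminus X$, $B\subseteq J\cap X$ with $|A|=|B|$. Two intervals \emph{overlap} if they meet and neither contains the other. For a move, let $\phi_h=g_h(|A\cap I_h|)+g_h(-|B\cap I_h|)$, and define
\[ Q=\ell'(A)-\ell'(B)+\sum_{h:\,I_h\subseteq J}\phi_h,\qquad \omega=\sum_{h:\,I_h\text{ overlaps }J}\phi_h. \]
Choose $t=O(\Lambda)$ with $2^t>tm+1$, and let $\gamma=1/(4t)$. A window is \emph{stable} if all its moves satisfy $Q+\gamma\omega\le0$.

\begin{proposition}\label{prop:stable}
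Every window can be partitioned into $O(\Lambda^2)$ stable windows.
\end{proposition}
\begin{proof}
Single candidates form stable windows. Partition the given window greedily from left to right into maximal stable windows. Each of these, except the last, becomes unstable when the next candidate is added, and taking every second enlarged window gives a disjoint family. So it suffices to show that a part contains only $O(\Lambda^2)$ disjoint unstable windows.

Given such windows $J_i$, choose moves $(A_i,B_i)$ with $Q_i>-\gamma\omega_i$. Each $\omega_i$ lies in $\{0\}\cup[1,mU]$. We can thus sort the windows into $O(\Lambda)$ classes such that $\omega_i\le2\omega_j$ for all $i,j$ in the same class. Suppose that some class contains $2t-1$ windows, and consider only these.

A \emph{relation} is a non-empty set $R$ of the windows, together with signs $\epsilon_i=\pm1$ such that $\sum_{i\in R}\epsilon_i|A_i|=0$. Any $t$ windows contain a relation, because two of the $2^t$ subset sums of the numbers $|A_i|$ coincide. So at most $t-1$ windows fail to be the leftmost member of some relation, and at most $t-1$ fail to be the rightmost member of some relation. Hence some $J_j$ is leftmost in a relation $R$ and rightmost in a relation $R'$. Note that $|R|+|R'|\le2t$.

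Modify $X$ by adding $A_i$ for the positive members of $R$ and removing $B_i$ for the negative ones. This gives a feasible solution, and reversing all signs gives another. Add up \eqref{eq:expand} for these two solutions. A hinge that meets exactly one window of $R$ contributes its value $\phi_h$ for that window, and all other hinges contribute non-negatively. A hinge that overlaps $J_j$ and extends beyond its left end meets no other window of $R$. The same holds for $R'$ and the right end. Adding the resulting inequalities for $R$ and $R'$, optimality of $X$ gives
\[ 0\ge\sum_{i\in R}Q_i+\sum_{i\in R'}Q_i+\omega_j>-2t\cdot2\gamma\omega_j+\omega_j=0, \]
a contradiction. So each of the $O(\Lambda)$ classes has $O(\Lambda)$ members.
\end{proof}

\begin{proposition}\label{prop:guess}
Given suitable guesses of $O(\Lambda^7)$ numbers in $\{0,\dots,m\}$, an instance with $m'\ge2$ candidates can be solved using $O(\Lambda^5)$ calls to instances with at most $\lceil m'/2\rceil$ candidates.
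\end{proposition}
\begin{proof}
Cut the axis at its midpoint and between the parts, and apply Proposition~\ref{prop:stable}. This gives $O(\Lambda^4)$ stable windows. We guess them and the numbers $|X\cap J|$. A hinge is \emph{crossing} if its interval is not contained in one of these windows.

For each crossing hinge we maintain integers $x_h^-\le x_h\le x_h^+$, initially $0$ and $m$. The hinge is \emph{undecided} if $x_h^-\le\theta_h<x_h^+$. Otherwise we know its status. Let
\[ \Psi=\sum_{h\text{ undecided}}\beta_h(x_h^+-x_h^-). \]
Obtain $G$ from $F$ as follows: replace each crossing hinge that is known to be on by $\beta_h(|Y\cap I_h|-\theta_h)$, and delete all other crossing hinges. Up to a constant, $G$ is a sum of objectives of the form \eqref{eq:hinge}, one per window. We describe a round of three steps that halves $\Psi$.

\emph{Step 1: solve the windows.} A \emph{piece} $P$ of an undecided hinge $h$ is the intersection of $I_h$ with a window that it overlaps, and has weight $\beta_P=\beta_h$. A hinge has at most two pieces, and each is a prefix or a suffix of its window. Within a window, the total weight of the prefix pieces containing a candidate $c$ is monotone in $c$ and lies in $\{0\}\cup[1,U]$. The same holds for suffix pieces. So we can cut the window into $O(\Lambda/\gamma)=O(\Lambda^2)$ intervals $K$ on which each of these two totals is zero or varies by a factor of at most $1+\gamma/2$. Then the pieces that meet $K$ without containing it weigh at most $\gamma/2$ times as much as the pieces containing $K$.

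Guess all numbers $|X\cap K|$. Using one call per window, with the intervals $K$ as parts, find a set $Y$ that maximises $G$ subject to these counts.

\emph{Step 2: bound the error.} Let $A=Y\setminus X$ and $B=X\setminus Y$. Write $a_P=|A\cap P|$, $b_P=|B\cap P|$, and $v_K=|A\cap K|=|B\cap K|$. Put $D=\sum_P\beta_P\sum_{K\subseteq P}v_K$. By the choice of the intervals $K$,
\begin{equation}\label{eq:D}
D\le\sum_P\beta_P\min\{a_P,b_P\}\le\sum_P\beta_P\max\{a_P,b_P\}\le(1+\gamma/2)D.
\end{equation}
In particular, $\sum_P\beta_P|a_P-b_P|\le\gamma D/2$. The sets $A$ and $B$ induce a move in each window $J$, with values $Q_J$ and $\omega_J$. Whole windows contain equally many elements of $A$ and $B$, so every undecided hinge satisfies
\begin{equation}\label{eq:pieces}
|Y\cap I_h|-x_h=\sum_{P\text{ a piece of }h}(a_P-b_P).
\end{equation}
Expand $G(Y)-G(X)$ as in \eqref{eq:expand}. Only non-crossing hinges contribute a term $g_h$, and $g_h(a-b)\le g_h(a)+g_h(-b)$ for $a,b\ge0$. The linear part differs from $\ell'$ only by the undecided hinges that are on. By \eqref{eq:pieces} and stability,
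\[ 0\le G(Y)-G(X)\le\sum_JQ_J+\sum_P\beta_P|a_P-b_P|\le-\gamma\sum_J\omega_J+\gamma D/2. \]
On the other hand, a piece $P$ of $h$ contributes at least $\beta_h(\min\{a_P,b_P\}-e_h)$ to $\sum_J\omega_J$, and $e_h\le x_h^+-x_h^-$. Thus $D-2\Psi\le\sum_J\omega_J\le D/2$, so $D\le4\Psi$. By \eqref{eq:D}, we get $\sum_P\beta_P(a_P+b_P)\le12\Psi$.

\emph{Step 3: update the bounds.} For every prefix and suffix $P$ of every window, guess $|A\cap P|$ and $|B\cap P|$, with positive values rounded down to a power of $25/24$. These numbers are monotone in $P$, so it suffices to guess $O(\Lambda)$ positions per window. By \eqref{eq:pieces}, each undecided $x_h$ now lies in a known range of length at most $\sum_{P\text{ a piece of }h}(a_P+b_P)/24$. Use these ranges, rounded inwards, as the new bounds. This at least halves $\Psi$.

Initially $\Psi\le mU$, and $\Psi\ge1$ while some hinge is undecided. So after $O(\Lambda)$ rounds all hinges are decided. At that point $G\le F$ everywhere and $G(X)=F(X)$. Hence any maximiser of $G$ subject to the window counts is optimal, and we find one with one more call per window. Each round uses $O(\Lambda^6)$ guesses and $O(\Lambda^4)$ calls.
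\end{proof}

We can try all guesses, discard those that are inconsistent, and return the best feasible solution found. This makes $2^{O(\Lambda^8)}$ recursive calls, and the recursion has depth $O(\Lambda)$. The numbers stay short, because $\ell$ changes only by the addition of hinge weights. We have proved the following.

\begin{theorem}\label{thm:quasi}
For single-peaked preferences and non-decreasing weights, an optimal committee can be found in time $2^{O(\Lambda^9)}$ times a polynomial. This is quasi-polynomial whenever $w_1$ and $(\alpha_k-\alpha_1)/\delta_{\min}$ are polynomially bounded.
\end{theorem}

\section{Non-Monotone Weights}

If both ascents and descents occur, we can express logical constraints. Suppose an interval contains $d-1+y+y'$ members, where $y,y'\in\{0,1\}$. Then it contributes
\begin{equation}\label{eq:xor}
f(d-1)+\Bigl(\alpha_d+\frac{\delta_d}2\Bigr)(y+y')-\frac{\delta_d}2\,[y\ne y'].
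\end{equation}
Once the linear term is cancelled, an ascent rewards $y=y'$ and a descent rewards $y\ne y'$. We use this to lay out a \textsc{Max-Cut} instance on a grid with two layers, in the spirit of Barahona's reduction for spin glasses \cite{Bar}. Say that $\alpha$ has \emph{dense jumps} if, for some constant $c$ and all large $x$, there is a jump in $[x,x^c]$.

\begin{theorem}\label{thm:np}
Let $\alpha$ be a weight sequence with an ascent, a descent, and dense jumps, such that $f$ is polynomially bounded. Then \OWA\ is NP-complete, even for approval profiles.
\end{theorem}
\begin{proof}
Membership in NP is clear. Fix an ascent and a descent, a jump $d_0$ that exceeds both of them and $q$, and a jump $d_1\ge9d_0$. Given a graph with vertex set $[V]$ and with edges numbered $1,\dots,E$, find a jump $d_2\ge Ed_1$ of polynomial size.

\emph{Local constraints.} Each candidate will either be \emph{free} or lie in a run of at least $d_0-1$ candidates. Stage~1 forces these runs, after which the number of elected free candidates is constant. Let $y_c=[c\in W]$. Every free $c$ will be adjacent to a run, so an interval consisting of $c$ and $q-1$ forced candidates contributes $\alpha_qy_c$. As the sum of the $y_c$ over all free $c$ is constant, we can add any linear function of these variables, up to a constant. By \eqref{eq:xor}, we can therefore impose two kinds of constraints in stage~2. For two adjacent free candidates, we can require $y_c=y_{c'}$ or $y_c\ne y_{c'}$, as we wish, by extending the pair into a neighbouring run. For two free candidates separated by a run of length $d_0-1$, we can require the one of these relations that $d_0$ rewards.

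A \emph{unit} is a sequence $c_1\,R\,c_2\,c_3\,R'\,c_4$, where $R,R'$ are runs of length $d_0-1$ and the $c_i$ are free. We impose the available relation across $R$ and across $R'$, and we require $y_{c_2}\ne y_{c_3}$. Then $y_{c_4}\ne y_{c_1}$, and the unit has exactly $2d_0$ members. Its \emph{value} is $y_{c_1}$. Two adjacent units can be \emph{tied} to have equal or opposite values. A \emph{bit} consists of two adjacent units tied to opposite values, and its value is that of the first unit.

\emph{Links.} Suppose two bits with values $z,z'$ start exactly $d$ members apart, where $d$ is a jump. For each of the two pairs of corresponding units, take the interval that starts just after $c_1$ in the left unit and ends with $c_1$ in the right unit. Together these contribute
\[ f(d-z+z')+f(d+z-z')=2f(d)+\delta_d\,[z\ne z']. \]
We call this a \emph{link}. It is \emph{satisfied} if it takes the larger of its two values.

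\emph{The layout.} For each $v\in[V]$ and $e\in[E]$, place a \emph{site} $(v,e)$ after $ed_1+vd_2$ members. It consists of a \emph{vertex bit} followed by an \emph{edge bit}, and so has $8d_0$ members. Fill the gaps with forced runs, add a final run, and let $k$ be the total number of members.

Stage~3 links the vertex bits of $(v,e)$ and $(v,e+1)$, for all $v$ and $e<E$. The vertex bits of $v$ are then determined by one variable $x_v\in\{0,1\}$: each equals $x_v$ or $1-x_v$, in a known pattern. For each edge $e=\{u,v\}$ with $u<v$, stage~4 links consecutive edge bits along $(u,e),(u+1,e),\dots,(v,e)$. In stage~2, we also tie the edge bit to the vertex bit in the sites $(u,e)$ and $(v,e)$. We choose these two ties so that all stage~4 links of $e$ can be satisfied exactly when $x_u\ne x_v$. If $x_u=x_v$, all but one can be satisfied.

The requirements of stages 1--3 can be met simultaneously for every choice of $x$. Thus the optimum of stage~4 is a known constant plus $|\delta_{d_2}|$ times the size of a maximum cut. Stages 1--3 use only intervals of bounded length, so their values have bounded denominators. The value of stage~4 is polynomially bounded, since $f$ is. So polynomially many voters suffice.
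\end{proof}

\section{Arbitrary Weights}

Theorem~\ref{thm:np} does not cover sequences that are non-decreasing, that have very sparse jumps, or that grow very fast. For these we reduce from \textsc{Clique}: given a graph on $[M]$, decide whether it has a clique of size $t$. This problem is W[1]-hard with parameter $t$ \cite{DF}. Throughout this section, $\alpha$ has an ascent $a$ and infinitely many jumps.

A \emph{layout} divides the seats $1,\dots,k$ into \emph{fixed seats} and \emph{selectors}, and will depend only on $t$. Each of these has a \emph{cell} of consecutive candidates, and the cells appear on the axis in the order of the seats. The cell of a fixed seat is a single candidate. A selector of size $s$ consists of $s$ consecutive seats, and its cell consists of $M$ \emph{blocks} of $s$ candidates each. A committee is \emph{proper} if it consists of the candidates of all fixed seats and of one block from each selector. The index $p\in[M]$ of that block is the selector's \emph{value}. A layout is \emph{enforceable} if constantly many stages, whose coefficients are computable from the layout alone, leave exactly the proper committees.

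On proper committees, we can add any function of the value of a single selector, up to a constant. If $f(s)>0$, use the blocks as intervals. Otherwise, take the first $y$ blocks together with the preceding $q-1$ seats, which contributes $f(q-1+s)[p\le y]$. Symmetrically we obtain a positive multiple of $[p>y]$, and these indicators suffice. In our layouts, the $q-1$ extra seats will exist when needed and will not split a selector.

For selectors of sizes $s,s'$ with $g$ seats between them, define
\[ \kappa=f(g+s+s')-f(g+s)-f(g+s')+f(g)=\sum_{i=0}^{s-1}\sum_{j=0}^{s'-1}\delta_{g+i+j+1}. \]
If $\kappa\ne0$, we say that the selectors are \emph{coupled} with sign $-\sgn\kappa$. For example, selectors of size $1$ at distance $d$ have $\kappa=\delta_d$. A \emph{path} is a sequence of distinct selectors, each coupled to the next. Its sign is the product of the signs of these couplings.

\begin{proposition}\label{prop:clique}
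Suppose that for each $t$ we can compute an enforceable layout with selectors $u_1,\bar u_1,\dots,u_t,\bar u_t$, called terminals, such that each pair $u_i,\bar u_i$ has $\kappa>0$ and, for all $i<j$, there are paths of equal sign from $u_i$ to $u_j$ and from $\bar u_i$ to $u_j$. Suppose that the interiors of all these paths are disjoint and contain no terminals. Then \OWA\ is W[1]-hard, even for approval profiles.
\end{proposition}
\begin{proof}
Consider selectors with values $p$ (on the left) and $p'$, coupled with sign $\sigma$. The interval from block $x$ of the first to block $y$ of the second contributes $\kappa[p\ge x][p'\le y]$, plus functions of one value, which we can cancel. Up to such functions, any $\psi\colon[M]^2\to\mathbb Z$ equals $\sum_{x>1,\,y<M}c_{xy}[p\ge x][p'\le y]$, where
\[ c_{xy}=\psi(x,y)-\psi(x-1,y)-\psi(x,y+1)+\psi(x-1,y+1). \]
For $\psi=pp'$ we have $c_{xy}=-1$, and for a $0/1$-valued function we have $|c_{xy}|\le2$. Hence we can add $\varphi(p,p')+2\sigma pp'$ for any $0/1$-valued $\varphi$. In particular, we can add $-(p-p')^2$ if $\sigma=1$, and $-(p+p'-M-1)^2$ if $\sigma=-1$. This \emph{ties} $p'$ to $p$ or to $M+1-p$, respectively.

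After enforcing the layout, use one stage to tie each $\bar u_i$ to $u_i$, and to tie all couplings but the last on each path. The values $p_i$ of the $u_i$ remain arbitrary, and $\bar u_i$ has value $M+1-p_i$. Let $\varphi$ be the adjacency matrix of the graph. If the two paths for $i<j$ have sign $\sigma$, their last couplings allow us to add
\[ \varphi(p_i,p_j)+2\sigma p_ip_j\qquad\text{and}\qquad2\sigma(M+1-p_i)p_j. \]
The products cancel, so the final stage can be $\sum_{i<j}\varphi(p_i,p_j)$, up to a known constant. This sum reaches $\binom t2$ exactly when there is a clique of size $t$. The committee size depends only on $t$, and the numbers of candidates and voters are at most a computable function of $t$ times a polynomial in $M$.
\end{proof}

We give two ways of building such layouts. The first works when $f$ is convex on large scales. Call $b\ge2$ \emph{cohesive} if $f(x)/x<f(b)/b$ for all $0<x<b$. Say that $\alpha$ has \emph{growing blocks} if there are cohesive numbers $b_1,b_2,\dots$, with partial sums $B_j=b_1+\dots+b_j$, such that $b_j\ge2B_{j-1}$ and
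\begin{equation}\label{eq:grow}
f(g+b_j+b_i)-f(g+b_j)>f(g+b_i)-f(g)\qquad\text{for all }i<j,\text{ where }g=B_{j-1}-B_i.
\end{equation}

\begin{proposition}\label{prop:blocks}
If $\alpha$ has growing blocks, then \OWA\ is W[1]-hard, even for approval profiles.
\end{proposition}
\begin{proof}
Find suitable $b_1,\dots,b_{2t}$ by exhaustive search. Take selectors of these sizes, in this order, and no fixed seats. By \eqref{eq:grow}, every pair has $\kappa>0$, so paths consisting of one coupling suffice for Proposition~\ref{prop:clique}.

It remains to enforce the layout. In stage~1, give each block of size $b$ the coefficient $b/f(b)$. By cohesiveness, the total is at most $k$, with equality exactly for unions of blocks. In stage~2, give a reward of $b^2$ for each elected block of size $b$. If $B_j$ seats are filled with blocks of size at most $b_j$, then at most one has size $b_j$. If none does, the reward is at most $B_jb_{j-1}<b_j^2$. By downward induction on $j$, the survivors use exactly one block of each size.
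\end{proof}

The second way works when $f$ is strictly concave at suitable points. An integer $b\ge1$ is an \emph{$r$-summit} if, for some real $\lambda$, we have $f(x)-\lambda x<f(b)-\lambda b$ for all integers $x\ge0$ with $0<|x-b|\le r$. A \emph{stretch} is a maximal interval of integers on which $f$ is affine; every stretch ends in a jump. Call $\alpha$ \emph{pinnable} if it has an $r$-summit for every $r$, or if arbitrarily long stretches end in a descent.

\begin{proposition}\label{prop:pin}
If $\alpha$ is pinnable and $\alpha_{e+2}\ne\alpha_e$ for infinitely many $e$, then \OWA\ is W[1]-hard, even for approval profiles.
\end{proposition}
\begin{proof}
\emph{The layout.} We use selectors of size $1$ and $2$, called \emph{singles} and \emph{doubles}. The terminals are singles, placed from left to right, with $\bar u_i$ at distance $a$ from $u_i$. We show how to add a new path of sign $+1$ between singles at seats $x<y$.

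Take $e$ much larger than the current layout with $\alpha_{e+2}\ne\alpha_e$, and let $d\in\{e,e+1\}$ be a jump. There are two kinds of \emph{steps} from a single to a single, each consisting of two couplings with the same $\kappa$. One has length $2d$ and passes through a single in the middle, with $\kappa=\delta_d$. The other has length $2e+1$ and passes through a double in the middle, with $\kappa=\alpha_{e+2}-\alpha_e$. The two lengths differ by $1$. Take a jump $d'$ much larger than $(y-x)e$. Starting at $x$, make $y-x$ steps of the longer kind to the right, go right by $d'$, make $y-x$ steps of the shorter kind to the left, and go left by $d'$. This path ends at $y$. Its couplings come in pairs of equal sign, so it has sign $+1$.

Add all required paths in this way, and make all other seats fixed. Every double is then flanked by runs of fixed seats that are longer than any constant we wish. We also pad both ends with sufficiently long runs. There is one exception: if $1$ is a descent, we use no doubles, and take the path through singles at $x,\,x+d',\,x+d'+1,\dots,y+d',\,y$ instead. It also has sign $+1$.

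\emph{Enforcing it.} Stage~1 forces the runs at the ends and next to the doubles. Stage~2 will ensure that each cell contains the right number of members. There are two cases.

First, suppose that one number $b$ is an $r$-summit for every $r$. If $b=1$, then $1$ is a descent and there are no doubles. Add the interval corresponding to each set of $b$ consecutive seats that avoids the doubles. For each double, add $b$ copies of an interval of $b$ seats containing it. Every unforced candidate lies in exactly $b$ of these intervals. So the average number of members per interval is the same for all survivors of stage~1, namely $b$. As $b$ is a $k$-summit, the stage is maximised exactly when every interval has $b$ members. Reading from left to right, each cell then has the right number of members.

Otherwise, let $r$ be the number of seats between the two outer runs. We claim that there is a finite sum
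\[ \psi(u)=\sum_{b\ge r}c_b\,\bigl(f(b+u)+f(b-u)\bigr),\qquad c_b\ge0, \]
whose unique maximum on $\{-r,\dots,r\}$ is at $u=0$. If summits exist for every radius, then, as we are not in the first case, there is an $r$-summit $b\ge r$, and a single term suffices. If not, there is a descent $K\ge2r$ such that $f$ is affine on $[K-2r,K]$. For $0\le j<r$, the term with $b=K-j$ is constant for $|u|\le j$ and strictly smaller for $|u|=j+1$. So it suffices to let $c_{K-j}$ grow fast enough with $j$. This proves the claim.

Now consider any boundary between two of the cells that lie between the outer runs. For each $b$, add with coefficient $c_b$ the intervals of $b$ seats immediately to its left and immediately to its right. If $u$ is the excess of members to the left of the boundary, these intervals contribute $\psi(u)$. Hence the survivors have $u=0$ at every boundary, as required.

Finally, stage~3 puts the two members of each double into one block. For each boundary between two of its blocks, add the two resulting parts of its cell, each extended outwards by $a-1$ fixed seats. They contribute $2f(a)$ if the boundary separates the two members, and $f(a-1)+f(a+1)>2f(a)$ otherwise. Thus the layout is enforceable, and Proposition~\ref{prop:clique} applies.
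\end{proof}

\begin{proposition}\label{prop:structure}
The sequence $\alpha$ has growing blocks in each of the following cases:
\begin{enumerate}
\item[(a)] $\alpha$ is non-decreasing;
\item[(b)] $\alpha$ is not pinnable, and $f(x)/x$ is unbounded;
\item[(c)] $\alpha$ is not pinnable, and there are arbitrarily long stretches.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Every $b>a$ is cohesive. Choose $b_j$ larger than some ascent that exceeds $2B_{j-1}$. This ascent appears in the double sum for $\kappa$ for each pair $i<j$, which gives \eqref{eq:grow}.

For (b) and (c), fix $r$ such that there is no $r$-summit and every stretch of length at least $2r$ ends in an ascent. Call such stretches \emph{long}.

(b) Let $\lambda>0$ be irrational, so that the values $f(x)-\lambda x$ are distinct. Call $x\ge1$ a \emph{record} if its value exceeds all earlier ones. A record exists. Since no record is an $r$-summit, each is followed by another within distance $r$. So for all large $x$ there are two records in $[x,x+2r]$, and $f(x+2r)-f(x)>\lambda$ because $f$ is non-decreasing. As $\lambda$ was arbitrary, $f(x+2r)-f(x)\to\infty$. There are infinitely many cohesive numbers, since $f(x)/x$ is unbounded. Choose cohesive numbers with $b_1\ge2r$ and with each $b_j$ large compared to its predecessors. The left side of \eqref{eq:grow} tends to infinity with $b_j$, while the right side does not depend on $b_j$.

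(c) Suppose that $f$ is affine on $[y-r,y]$, and that either $x=0$ or $f$ is affine on $[x,x+r]$. We claim that on $[x,y]$ the function $f$ lies on or below its chord. If not, let $b$ be the first maximiser of $f$ minus the chord. Then $x<b<y$, and $b$ is a descent. So $b\le y-r$, and $b\ge x+r$ unless $x=0$. Taking $\lambda$ slightly larger than the slope of the chord shows that $b$ is an $r$-summit, a contradiction.

Take a long stretch with slope $c$ and end $K$, and a later long stretch with slope $c'$. Let $y$ lie in the later stretch, at least $r$ after its start and before its end. Apply the claim to $[K-r,y]$. The chord has slope greater than $c$, since $K$ is an ascent, and at most $c'$, since $f(y-1)$ lies on or below it. So $c<c'$. The claim for $[0,K]$ gives $f(K)\le cK$, and so $f(K-r)\le c(K-r)$. Together these imply $f(y)<c'y$. Hence $b=y+1$ satisfies $f(y)/y<f(b)/b<c'$. By the claim for $[0,y]$, it follows that $b$ is cohesive.

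Now choose the $b_j$ in this way, in successively later long stretches, with $b_j\ge2B_{j-1}$ and such that $[b_j,b_j+B_{j-1}]$ lies within the stretch. The slopes of these stretches satisfy $c_1<c_2<\cdots$. The left side of \eqref{eq:grow} is $c_jb_i$. The right side is $f(b_i)<c_ib_i$ if $j=i+1$, and $c_{j-1}b_i$ otherwise.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\alpha$ be any weight sequence. If $\alpha$ is non-increasing or eventually constant, then \OWA\ can be solved in polynomial time for single-peaked preferences. Otherwise it cannot, even for single-peaked approval preferences, unless $\mathrm{FPT}=\mathrm{W[1]}$.
\end{theorem}
\begin{proof}
The algorithms are given by \cite{Pet} and Theorem~\ref{thm:poly}. So let $\alpha$ have an ascent and infinitely many jumps. If it has no descent, apply Propositions~\ref{prop:structure}(a) and~\ref{prop:blocks}. If it has a descent, and both $f(x)/x$ and the lengths of the stretches are bounded, then Theorem~\ref{thm:np} applies; note that $\mathrm P=\mathrm{NP}$ implies $\mathrm{FPT}=\mathrm{W[1]}$.

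In the remaining case, $f(x)/x$ or the lengths of the stretches are unbounded. As $\alpha$ is not eventually constant, it then cannot eventually have period $2$. If $\alpha$ is pinnable, apply Proposition~\ref{prop:pin}. If it is not, apply Propositions~\ref{prop:structure} and~\ref{prop:blocks}.
\end{proof}

Call $\alpha$ \emph{regular} if it is eventually constant, or if it has dense jumps and there is a constant $c$ with $d^{-c}\le|\delta_d|\le d^c$ for all large jumps $d$. For such sequences, Theorems~\ref{thm:quasi} and~\ref{thm:np} complete the picture.

\begin{corollary}\label{cor:tri}
For a regular weight sequence $\alpha$ and polynomially bounded scores, \OWA\ is
\begin{enumerate}
\item[(1)] solvable in polynomial time, if $\alpha$ is non-increasing or eventually constant;
\item[(2)] W[1]-hard and solvable in quasi-polynomial time, if $\alpha$ is non-decreasing and not eventually constant;
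\item[(3)] NP-complete in all other cases.
\end{enumerate}
\end{corollary}

For example, $(0,1,0,0,\dots)$ falls under (1), both $(1,2,3,\dots)$ and $(\frac12,\frac23,\frac34,\dots)$ fall under (2), and $(\frac12,1,\frac13,\frac14,\dots)$ falls under (3).

\section{Some Extensions}

\noindent\textbf{A Quasi-Polynomial Lower Bound.}
For $\alpha_j=j$, we can take $b_j=3^j$ in Proposition~\ref{prop:blocks}. A committee eliminated in some stage then loses at least $\frac12$ there. So all coefficients can be bounded by $2^{O(t)}M^{O(1)}$. After scaling by a further factor of this order, we can round them to integers without closing the gap between yes- and no-instances. Now 3-colouring a graph with $V$ vertices reduces to \textsc{Clique} with $t=\lceil\sqrt V\rceil$ and $M=2^{O(\sqrt V)}$: split the vertices into $t$ groups of size at most $t$, and join compatible proper colourings of different groups. The resulting election has size $N=2^{O(\sqrt V)}$. The Exponential Time Hypothesis excludes $2^{o(V)}$-time algorithms for 3-colouring \cite{IPZ}. Hence it excludes $N^{o(\log N)}$-time algorithms for this rule.

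\smallskip\noindent\textbf{Circular Axes.}
Our algorithms do not need the weights to be non-negative, nor to be the same for all intervals; in the latter case we take the union of the jump graphs. If preferences are single-peaked on a circle \cite{PL}, cut the circle open. An arc that wraps around is the complement of an interval $I$, and contributes $f(k-|W\cap I|)$. The function $x\mapsto f(k-x)$ has second differences $\delta_{k-d}$. So concavity, convexity, and condition (c) of Theorem~\ref{thm:poly} are all preserved. Thus Theorem~\ref{thm:main} and Corollary~\ref{cor:tri} hold for this larger domain as well.

\section{Conclusions}

We have identified exactly which weight sequences give OWA-based rules that are tractable for single-peaked preferences, assuming $\mathrm{FPT}\ne\mathrm{W[1]}$. Some finer questions remain open. Our lower bounds use ballots with ties, so they do not settle the special case of linear orders with Borda scores. For weight vectors that depend on $k$, we have only sufficient conditions for tractability. For non-decreasing weights, there is a gap between the exponents $\log^2N$ and $\log^9N$, and we do not know whether the dependence on the magnitude of the weights in Theorem~\ref{thm:quasi} can be removed.

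\end{document}
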